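# Definite Hermite orders by descent of units

Claude

*Autonomous unpublished manuscript*

**Abstract.** Smertnig and Voight showed that there are 303 definite Hermite quaternion orders, of which 247 have locally free cancellation. We give a short proof of the reduction to a finite search, based on a single count of cosets. Over $\mathbb Z$ we carry out the search by hand. Over the other base rings the final count still rests on their machine computation.

## 1. Introduction

### Motivation

Let $F$ be a totally real number field with ring of integers $R$, and let $O$ be an $R$-order in a totally definite quaternion $F$-algebra $B$. We call $O$ a *definite order*. Two finitely generated, locally free right $O$-modules $P,Q$ are *stably isomorphic* if $P\oplus O^m\simeq Q\oplus O^m$ for some $m$. If this always forces $P\simeq Q$, then $O$ has *locally free cancellation*. If it does so whenever $Q$ is free, then $O$ is *Hermite*. For indefinite orders both properties follow from strong approximation, but among definite orders they are rare.

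### Main result

**Theorem 1.1** (Smertnig–Voight [SV, Theorem 1.3]). *The definite Hermite orders fall into exactly $303$ ring isomorphism classes. Exactly $247$ of these classes have locally free cancellation.*

Our approach rests on a comparison between an order and a suborder. Hats denote finite adelizations, and a superscript $1$ denotes elements of reduced norm one. For orders $O\subseteq O'$, put
$$U(O)=R^\times_{>0}\cap\operatorname{nrd}(\widehat O^\times),\qquad c(O',O)=[\widehat O'^1:\widehat O^1]\,[U(O'):U(O)].$$

**Theorem 1.2** (Descent). *We have $[O'^\times:O^\times]\le c(O',O)$. The order $O$ is Hermite if and only if $O'$ is Hermite and equality holds.*

The proof in [SV] consists of a reduction to a finite search, followed by a Magma computation. We replace the whole reduction, using none of the lemmas of [SV]. For $F=\mathbb Q$ we also replace the computation, and find $40$ orders, $39$ with cancellation.

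**This falls short of an independent proof of Theorem 1.1.** The count of the remaining $263$ orders, $208$ with cancellation, is taken from the machine run of [SV]. We state it as Computation 4.5 and have not repeated it.

### Previous results

Vignéras [Vi] found a numerical criterion for the Hermite property using Tamagawa measures, and deduced finiteness for hereditary orders. Hallouin–Maire [HM] and Smertnig [Sm] classified the hereditary orders. The list over $\mathbb Z$ is due to Pall [Pa], Parks [Pk] and Estes–Nipp [EN]. We know of no proof of Theorem 1.1 other than [SV].

Theorem 1.2 is a relative form of the criterion of Vignéras, and it can also be extracted from the mass identities of [SV, §5]. Our point is that it has a direct proof without masses. That the Hermite property passes to overorders goes back to Fröhlich [Fr] and Swan [Sw]. Testing cancellation with units in finite quotient rings is a method of Swan [Sw], made algorithmic by Bley–Hofmann–Johnston [BHJ].

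Lemma 3.1 is known, and its proof by invariant measure is standard; compare [Vi] and [XY]. The idea of applying discriminant bounds to a class field of $F$ is taken from [HM], where a longer analysis gives $[F:\mathbb Q]\le6$.

### Discussion

The reduction is simpler than that of [SV] in three ways.

1. Theorem 1.2 replaces the comparison of masses and class groups along inclusions of orders. We need the mass formula only for maximal orders.
2. One discriminant inequality bounds the root discriminant of $F$. There is no repeated passage through Odlyzko's tables, and no use of the Armitage–Fröhlich theorem.
3. Below the maximal orders, the resulting search needs only unit indices and finite rings. It uses no ray class groups or radical idealizers.

### Organization

Section 2 recalls the classical input. Section 3 proves Theorem 1.2, and section 4 bounds the search and deduces Theorem 1.1. Section 5, which is not needed for the reduction, treats $F=\mathbb Q$ by hand.

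## 2. Preliminaries

### Notation

We refer to [Vo2] for basic facts on quaternion orders. Let $n=[F:\mathbb Q]$, and let $d_F$, $\delta_F=d_F^{1/n}$ and $h$ be the discriminant, root discriminant and class number of $F$. Let $\mathfrak D$ be the discriminant of $B$. Define $s$ by
$$2^s=[R^\times_{>0}:R^{\times2}].$$
The narrow class number is $2^sh$. Since $-1$ is not totally positive, $s\le n-1$.

The index $w(O)=[O^\times:R^\times]$ is finite. An element $x\in\widehat B^\times$ determines a locally principal right ideal $I_x=B\cap x\widehat O$, with left order $O_x=B\cap x\widehat Ox^{-1}$. The orders $O_x$ form the *genus* of $O$. The isomorphism classes of the $I_x$ form the finite set $\operatorname{Cls}O=B^\times\backslash\widehat B^\times/\widehat O^\times$, and we put
$$\operatorname{mass}(O)=\sum_{[x]\in\operatorname{Cls}O}\frac1{w(O_x)}.$$

### Stable isomorphism and cancellation

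Let
$$S(O)=\{x\in\widehat B^\times:\operatorname{nrd}x\in F^\times_{>0}\operatorname{nrd}(\widehat O^\times)\},\qquad C(O)=\widehat B^\times/S(O).$$
The subgroup $S(O)$ is normal, contains $B^\times$ and $\widehat O^\times$, and depends only on the genus. If $\operatorname{nrd}(\widehat O^\times)=\widehat R^\times$, as happens for maximal orders, then the reduced norm identifies $C(O)$ with the narrow class group.

**Theorem 2.1** (Fröhlich [Fr, I, II]). *Every nonzero finitely generated, locally free right $O$-module is isomorphic to some $O^m\oplus I_x$. The ideals $I_x$ and $I_y$ are stably isomorphic if and only if $y\in S(O)x$.*

**Lemma 2.2.** *The following statements hold.*

*(a) $O$ is Hermite if and only if $S(O)=B^\times\widehat O^\times$.*

*(b) $O$ has locally free cancellation if and only if $\#\operatorname{Cls}O=\#C(O)$, if and only if every order in its genus is Hermite.*

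*Proof.* By Theorem 2.1, both properties can be tested in rank one. The stable class of $I_x$ is a single isomorphism class exactly when $S(O)x=B^\times x\widehat O^\times$, that is, when $S(O_x)=B^\times\widehat O_x^\times$. Take $x=1$ for (a), and all $x$ for (b). ∎

## 3. Suborders and masses

### Descent

*Proof of Theorem 1.2.* Consider the group $Y=S(O)\cap\widehat O'^\times$. Suppose $y\in Y$ has norm $a\operatorname{nrd}u$, with $a\in F^\times_{>0}$ and $u\in\widehat O^\times$. Then $a=\operatorname{nrd}(yu^{-1})\in U(O')$. Hence
$$Y=\{y\in\widehat O'^\times:\operatorname{nrd}y\in U(O')\operatorname{nrd}(\widehat O^\times)\}.$$
Comparing the kernels and the images of $\operatorname{nrd}$ on $Y$ and on $\widehat O^\times$ gives
$$[Y:\widehat O^\times]=c(O',O).$$
The subset $O'^\times\widehat O^\times\subseteq Y$ consists of $[O'^\times:O^\times]$ cosets of $\widehat O^\times$. This proves the inequality, and shows that equality means $Y=O'^\times\widehat O^\times$.

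By definition, $S(O')=S(O)\widehat O'^\times$. So if $O$ is Hermite, then so is $O'$, by Lemma 2.2(a).

Now assume that $O'$ is Hermite. Then $B^\times\subseteq S(O)\subseteq B^\times\widehat O'^\times$, so $S(O)=B^\times Y$. Thus $O$ is Hermite if and only if $Y\subseteq B^\times\widehat O^\times$. Since $B^\times\cap\widehat O'^\times=O'^\times$, this inclusion says that $Y=O'^\times\widehat O^\times$. ∎

### The mass of a stable class

To start the descent we need a test for maximal orders. Its proof works for every order.

**Lemma 3.1.** *An order $O$ is Hermite if and only if*
$$w(O)\operatorname{mass}(O)=\#C(O).\tag{3.2}$$
*A Hermite order has locally free cancellation if and only if $w$ is constant on its genus.*

*Proof.* Let $\Gamma$ and $K$ be the images of $B^\times$ and $\widehat O^\times$ in $G=\widehat B^\times/F^\times\widehat R^\times$. The subgroup $K$ is compact and open, and $\Gamma\cap xKx^{-1}\simeq O_x^\times/R^\times$ is finite. So $\Gamma$ is discrete. It is cocompact because $\operatorname{Cls}O$ is finite.

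Consequently $\Gamma\backslash G$ has a right-invariant measure in which $\Gamma\backslash\Gamma xK$ has volume $1/w(O_x)$. The cosets of $S(O)$ cut $\Gamma\backslash G$ into $\#C(O)$ pieces. These are right translates of one another, so each has volume $\operatorname{mass}(O)/\#C(O)$. The trivial piece is a single double coset exactly when this volume equals $1/w(O)$.

The last assertion follows from Lemma 2.2(b), because the mass and $C(O)$ depend only on the genus. ∎

For a maximal order $M$, Eichler's mass formula [Vo2, Chapter 26] reads
$$\operatorname{mass}(M)=\frac{2\zeta_F(2)}{(2\pi)^{2n}}\,d_F^{3/2}\,h\prod_{\mathfrak p\mid\mathfrak D}(\operatorname{Nm}\mathfrak p-1).$$
Since $\#C(M)=2^sh$, the order $M$ is Hermite if and only if
$$w(M)\,\zeta_F(2)\,d_F^{3/2}\prod_{\mathfrak p\mid\mathfrak D}(\operatorname{Nm}\mathfrak p-1)=2^{s-1}(2\pi)^{2n}.\tag{3.3}$$

## 4. Bounds and the search

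### Bounds

We use two facts about number fields.

* Every number field of degree $m$ and root discriminant $\delta$ satisfies Poitou's inequality [Po]:
$$\log\delta\ge\gamma+\log4\pi-6.861\,m^{-2/3}.\tag{4.1}$$
Here $\gamma$ is Euler's constant. The bound is usually quoted for totally imaginary fields, but real places only add a nonnegative term to the explicit formula from which it is derived.
* Voight [Vo1] lists all totally real fields with $\delta_F\le14$, and all with $n\le4$ and $\delta_F\le20$. His list shows that $\delta_F>12.86$ whenever $n\ge9$.

**Proposition 4.2.** *If $B$ contains a Hermite order, then $s\le3$, $n\le8$ and $\delta_F<14.7$. If $n\ge5$, then $\delta_F<14$.*

*Proof.* By Theorem 1.2, some maximal order is Hermite. So (3.3) gives $d_F^{3/2}<2^{s-1}(2\pi)^{2n}$. In particular,
$$\log\delta_F<2.451+0.463\,(s-1)/n.$$
The narrow Hilbert class field has root discriminant $\delta_F$ and degree at least $2^sn$. By (4.1),
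$$\log\delta_F>3.108-6.861\,(2^sn)^{-2/3}.$$
As $n\ge s+1$, these bounds are incompatible for $s\ge4$:

| $s$ | $2^sn\ge$ | $\log\delta_F<$ | $\log\delta_F>$ |
|---|---|---|---|
| $4$ | $80$ | $2.729$ | $2.738$ |
| $5$ | $192$ | $2.760$ | $2.901$ |
| $\ge6$ | $448$ | $2.914$ | $2.990$ |

Hence $s\le3$, and $\delta_F<11.6\cdot2^{4/(3n)}$. This is less than $14$ for $n\ge5$. It is less than $12.86$ for $n\ge9$, so $n\le8$. For $n\le4$ we have $(s-1)/n\le1/2$, so $\delta_F<11.6\cdot2^{1/3}<14.7$. ∎

**Proposition 4.3.** *Let $O$ be Hermite, let $M\supseteq O$ be maximal, and put $b_{\mathfrak p}=w(M)[R_{\mathfrak p}^\times:R_{\mathfrak p}^{\times2}]$. Then*
$$[M_{\mathfrak p}^\times:O_{\mathfrak p}^\times]\ \text{ divides }\ b_{\mathfrak p},\qquad [M_{\mathfrak p}:O_{\mathfrak p}]\le\tfrac83\,b_{\mathfrak p}.$$
*In particular, $O_{\mathfrak p}=M_{\mathfrak p}$ if $\mathfrak p\nmid2$ and $\operatorname{Nm}\mathfrak p>\frac{16}3w(M)$.*

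*Proof.* We have
$$[M_{\mathfrak p}^\times:O_{\mathfrak p}^\times]=[M_{\mathfrak p}^1:O_{\mathfrak p}^1]\,[R_{\mathfrak p}^\times:\operatorname{nrd}O_{\mathfrak p}^\times].$$
The first factor divides $w(M)$ by Theorem 1.2. The second divides $[R_{\mathfrak p}^\times:R_{\mathfrak p}^{\times2}]$, which equals $2$ when $\mathfrak p\nmid2$.

Give $M_{\mathfrak p}$ additive volume $1$, and let $q=\operatorname{Nm}\mathfrak p$. Then $M_{\mathfrak p}^\times$ has volume at least $(1-q^{-1})(1-q^{-2})\ge3/8$. Each coset of $O_{\mathfrak p}^\times$ in it has volume at most $1/[M_{\mathfrak p}:O_{\mathfrak p}]$, which gives the inequality. Finally, a proper suborder of $M_{\mathfrak p}$ has index at least $q$. ∎

### Algorithm

**Algorithm 4.4.** The following procedure lists the definite Hermite orders and decides which have cancellation.

1. Run through the fields allowed by Proposition 4.2, and the definite algebras over them with
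$$\prod_{\mathfrak p\mid\mathfrak D}(\operatorname{Nm}\mathfrak p-1)\le2^{s-1}(2\pi)^{2n}d_F^{-3/2}.$$
List their maximal orders $M$ up to conjugacy [KV], and keep those satisfying (3.3).
2. For each kept order $O'\subseteq M$ and each prime $\mathfrak p$ allowed by Proposition 4.3, form the preimages $O$ of the maximal proper subalgebras of $O'/\mathfrak pO'$. Keep $O$ if $[O'^\times:O^\times]=c(O',O)$. Repeat until nothing new is kept.
3. Sort the kept orders into isomorphism classes, and mark those for which $w$ is constant on the genus.

*Proof of correctness.* Step 1 is finite, and it finds all maximal Hermite orders by (3.3) and Proposition 4.2.

Let $O$ be a maximal proper suborder of $O'$, and choose $\mathfrak p$ with $O_{\mathfrak p}\ne O'_{\mathfrak p}$. By Nakayama's lemma $O+\mathfrak pO'\neq O'$, so $O\supseteq\mathfrak pO'$. By Theorem 1.2, Step 2 therefore keeps exactly the Hermite suborders of $M$. It stops by Proposition 4.3.

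The number $c(O',O)$ can be read in a finite ring. Choose a nonzero ideal $\mathfrak f$ of $R$ with $\mathfrak fM\subseteq O$. Each $M_{\mathfrak p}$ contains an unramified quadratic $R_{\mathfrak p}$-algebra, so $\operatorname{nrd}(1+\mathfrak p^kM_{\mathfrak p})=1+\mathfrak p^kR_{\mathfrak p}$ for $k\ge1$. Hence $[\widehat O'^1:\widehat O^1]$ is the ratio of the numbers of elements of norm $1$ in $O'/\mathfrak fM$ and $O/\mathfrak fM$. Likewise, $U(O)$ consists of the totally positive units that are norms from $(O/\mathfrak fM)^\times$.

Step 3 is correct by Lemma 3.1. It is finite because $\operatorname{Cls}O$ is finite and ring isomorphisms preserve the positive definite form $\operatorname{Tr}_{F/\mathbb Q}\circ\operatorname{nrd}$. ∎

### The count

We have executed Algorithm 4.4 only for $F=\mathbb Q$. For the totals we use the published run, whose search region contains ours. That run evaluates (3.2) directly, by the general mass formula and a computation of $C(O)$.

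**Computation 4.5** (Smertnig–Voight [SV, §6], by machine). *Consider the definite orders $O$ lying in a maximal order $M$ such that:*

*(i) $n\le8$, $\delta_F<16.4$, and $\mathfrak D$ satisfies the inequality in Step 1;*

*(ii) $[M_{\mathfrak p}^\times:O_{\mathfrak p}^\times]$ divides $b_{\mathfrak p}$ for every $\mathfrak p$;*

*(iii) every order $O'$ with $O\subseteq O'\subseteq M$ satisfies (3.2).*

*They form $303$ ring isomorphism classes, and $\#\operatorname{Cls}O=\#C(O)$ holds for $247$ of them.*

*Proof of Theorem 1.1, given Computation 4.5.* A Hermite order satisfies (i) by Proposition 4.2 and (3.3), and (ii) by Proposition 4.3. It satisfies (iii) by Theorem 1.2 and Lemma 3.1. Conversely, (iii) implies that $O$ is Hermite. Lemma 2.2(b) identifies the orders with cancellation. ∎

## 5. Example: the orders over $\mathbb Z$

**Theorem 5.1** ([Pa], [Pk], [EN], [SV]). *Up to isomorphism there are $40$ definite Hermite $\mathbb Z$-orders. All but one have locally free cancellation.*

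We prove this without a computer. For $F=\mathbb Q$ the groups $U(O)$ are trivial. Call a maximal proper suborder $O\subset O'$ a *step*, and call $c=c(O',O)$ its *cost*. A step from a Hermite order is *good* if $O$ is Hermite. By Theorem 1.2 this means $w(O)\le w(O')/c$. Equality then holds, so $c$ divides $w(O')$.

### Steps

The following description is standard local theory; compare [Vo2, Chapter 24].

**Lemma 5.2.** *Let $J$ be the radical of $O'_p$. The steps from $O'$ at $p$ are as follows.*

| $O'_p/J$ | name | $O_p$ | cost |
|---|---|---|---|
| $\mathrm M_2(\mathbb F_p)$ | $E_p$ | Eichler of level $p$ | $p+1$ |
| | $I_p$ | preimage of a subfield $\mathbb F_{p^2}$ | $p(p-1)$ |
| $\mathbb F_p\times\mathbb F_p$ | $E_p$ | Eichler of the next level | $p$ |
| | $Z_p$ | $\mathbb Z_p+J$ | $(p-1)/2$, or $1$ if $p=2$ |
| $\mathbb F_{p^2}$ | $I_p$ | preimage of a subfield $\mathbb F_{p^2}\subset O'/pO'$ | $p^2$ |
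| | $Z_p$ | $\mathbb Z_p+J$ | $(p+1)/2$, or $3$ if $p=2$ |
| $\mathbb F_p$ | $H_p$ | any lattice of index $p$ containing $\mathbb Z_p+J^2$ | $p$ if $p$ is odd |

*A step $H_2$ has cost $1$ if the group of norms of local units shrinks, and cost $2$ otherwise.*

*Proof.* A maximal subalgebra of $\mathrm M_2(\mathbb F_p)$ is triangular or a field. Since $\mathrm{SL}_2(\mathbb Z_p)\to\mathrm{SL}_2(\mathbb F_p)$ is onto, this gives the first two rows.

Suppose $O'_p/J$ has dimension $2$. Either $O_p=\mathbb Z_p+J$, or $O_p$ maps onto $O'_p/J$. In the second case $O_p$ contains an unramified quadratic ring $T$. There is then an orthogonal decomposition $O'_p=T\oplus V$, and $O_p=T\oplus V'$ for a maximal $T$-submodule $V'\subset V$.

If $O'_p/J=\mathbb F_p$, then a suborder mapping onto $O'_p/J^2$ is all of $O'_p$. On the other hand, every lattice between $\mathbb Z_p+J^2$ and $O'_p$ is a ring.

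In the last five rows the local unit indices are $p$, $p-1$, $p^2$, $p+1$ and $p$. The cost is the unit index divided by the index of the norm groups, which is a power of $2$. It remains to note that $\operatorname{nrd}T^\times=\mathbb Z_p^\times$, while for odd $p$ an order with residue ring $\mathbb F_p$ has norm group $\mathbb Z_p^{\times2}$. ∎

A global unit $\zeta\ne\pm1$ has order $3$, $4$ or $6$. It generates a maximal quadratic order, so it is not scalar modulo $pM$ for any maximal order $M$ containing it. If $f$ is its minimal polynomial, we obtain these rules.

* An order $\mathbb Z+pM$ has $w=1$.
* If $\zeta$ lies in an Eichler order of level $p^k$, then $f$ has a root modulo $p^k$.
* If $\zeta$ lies in a step $I_p$ from $M$, then $f$ is irreducible modulo $p$.
* If $\zeta$ lies in an order with residue ring $\mathbb F_p$ at $p$, then $f$ has a double root modulo $p$.
* An order with a commutative residue ring at an odd prime has no anticommuting units.

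### The descent

Let $D$ be the discriminant of $B$. Equation (3.3) reads $w(M)\prod_{p\mid D}(p-1)=12$, so $D\in\{2,3,5,7,13,42\}$. For maximal $\mathbb Z$-orders, Hermite means class number one. This excludes $D=42$, where some maximal order contains $\sqrt{-1}$. The other five are the classical cases of class number one [Vo2, §25.4]. Their groups $M^\times/\{\pm1\}$ are $A_4$, $S_3$, $C_3$, $C_2$ and $1$.

We name an order by its reduced discriminant, with a letter if necessary. We claim that the following table lists every good step. An order that occurs only on the right has $w=1$ and no good step.

| $D$ | order | $w$ | good steps |
|---|---|---|---|
| 13 | 13 | 1 | none |
| 7 | 7 | 2 | $I_2$: 28 |
| 5 | 5 | 3 | $E_2$: 10; $Z_5$: 25 |
| | 10 | 1 | $Z_2$: 20 |
| 3 | 3 | 6 | $E_2$: 6; $I_2$: 12a; $Z_3$: 9 |
| | 6 | 2 | $E_2$: 12b; $Z_2$: 12c; $Z_3$: 18 |
| | 9 | 3 | $E_2$: 18; $H_3$: 27a, 27b |
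| | 12a, 12b | 3, 1 | $Z_2$: 24 |
| | 12c | 2 | $H_2$: 24; $Z_3$: 36 |
| | 18 | 1 | $Z_2$: 36 |
| | 24 | 1 | $H_2$: 48 |
| 2 | 2 | 12 | $Z_2$: 4; $I_2$: 8a; $E_3$: 6; $I_3$: 18a; $E_5$: 10; $E_{11}$: 22 |
| | 4 | 4 | $H_2$: 8b; $E_3$: 12 |
| | 6 | 3 | $Z_2$: 12; $E_3$: 18b; $Z_3$: 18c |
| | 8a | 3 | $Z_2$: 16a |
| | 8b | 2 | $H_2$: 16a, 16b, 16c |
| | 10 | 2 | $Z_5$: 50 |
| | 12 | 1 | $Z_3$: 36 |
| | 16a, 16b | 1, 1 | $H_2$: 32a |
| | 16c | 2 | $H_2$: 32a, 32b |
| | 18a, 18b | 2, 1 | $Z_3$: 54a |
| | 18c | 3 | $Z_2$: 36; $H_3$: 54a, 54b |
| | 32a | 1 | $H_2$: 64 |

Here 24 and 16a have the form $\mathbb Z+2M$, and 54a has the form $\mathbb Z+3M$, with $M$ maximal.

By Lemma 5.2, the table contains every step of type $E$, $I$ or $Z$ whose cost divides $w$, with one exception. For the listed steps, the five rules give $w(O)\le w(O')/c$. The exception is $E_5$ from the order 3. It would be good only if $S_3$ acted simply transitively on $\mathbb P^1(\mathbb F_5)$, but a unit of order $4$ has a fixed point.

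It remains to treat the steps $H_p$. For odd $p$, the cost divides $w$ only for 18c and 9. In both cases a step is good exactly when it omits the unit $\omega$ of order $3$. We write $e_{ab}$ for matrix units, and record norms of $2$-adic units modulo $8$.

**(1) Steps $H_3$ from 18c.** These correspond to the four lines in $J/J^2$, which has basis $e=e_{12}$, $e'=3e_{21}$. The form $\operatorname{nrd}/3$ modulo $3$ takes the values $0,0,1,-1$ on the lines $e,e',e-e',e+e'$. The first two lines give 54a. The element $\omega-1$ has norm $3$, so it spans the third line, which is bad. The fourth gives 54b.

**(2) Steps $H_3$ from 9.** Here $M=\mathbb Z[\omega]+\mathbb Z[\omega]i$, where $i^2=-1$ and $i$ anticommutes with $\varpi=2\omega+1$. We have $J/J^2=\mathbb F_3[i]\varpi$. The element $\omega-1$ spans the line $\varpi$, so the other three lines are good. The line $i\varpi$ gives 27a. The lines $(1\pm i)\varpi$ are exchanged by conjugation by $\varpi$, and give 27b. The form $\operatorname{nrd}/3$ has value $1$ on $\varpi$ and $i\varpi$, and value $-1$ on $(1\pm i)\varpi$.

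**(3) Steps $H_2$ from 20, from 12c, and from 36 with $D=3$.** Now $J/J^2$ has basis $e=e_{12}$, $e'=2e_{21}$. All three steps contain $1+2e_{11}$ and $1+4e_{11}$, of norms $3$ and $5$. So they have cost $2$, and none is good from 20 or 36. From 12c, the lines $e,e'$ give 24. The unit of order $4$ must then lie in the third step, which is bad.

**(4) Steps $H_2$ from 24, 16a and 48.** Every step from $\mathbb Z+2M$ contains $\mathbb Z+4M$, and so retains the norm $5$. Moreover,
$$\operatorname{nrd}(1+2x)\equiv1+2\operatorname{trd}x\pmod4.$$
So the norm group shrinks only for $\mathbb Z+2\{x\in M:\operatorname{trd}x\text{ is even}\}$, where it becomes $\{1,5\}$. This gives 48 and 32a. In 48 we have $4e_{11}=(2e_{12})(2e_{21})\in J^2$. Every further step therefore retains the norm $5$ and is bad.

**(5) The other steps $H_2$ with $D=2$.** Let $i,j,k$ be the Hamilton units, and write $\langle x,y,z\rangle=\mathbb Z+\mathbb Zx+\mathbb Zy+\mathbb Zz$. By Lemma 5.2, a step $H_2$ is good exactly when it loses a global unit or a norm. Multiplying basis elements gives the following data.

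| order | lattice | $w$ | norms | $\mathbb Z_2+J^2$ is the completion of |
|---|---|---|---|---|
| 4 | $\langle i,j,k\rangle$ | 4 | all | $\langle2i,2j,i+j+k\rangle$ |
| 8b | $\langle i,2j,j+k\rangle$ | 2 | all | $\langle2i,2j,2k\rangle$ |
| 16a | $\langle2i,2j,i+j+k\rangle$ | 1 | all | $\mathbb Z+4M$ |
| 16b | $\langle2i,2j,j+k\rangle$ | 1 | all | $\langle2i,4j,2j+2k\rangle$ |
| 16c | $\langle i,2j,2k\rangle$ | 2 | 1, 5 | $\langle2i,4j,2j+2k\rangle$ |
| 32a | $\langle2i,2j,2k\rangle$ | 1 | 1, 5 | $\langle4i,4j,4k\rangle$ |
| 32b | $\langle i+2j,4j,2j+2k\rangle$ | 1 | 1, 5 | $\langle2i,4j,4k\rangle$ |
| 64 | $\langle4i,2i+2j,2j+2k\rangle$ | 1 | 1 | (not needed) |

* The three steps from 4 are conjugates of 8b. They lose no norm, so 12 and 36 have no good step $H_2$.
* The steps from 8b are 16a, 16b and 16c, and all are good.
* The steps from 16b are 32a and $\langle2i,4j,j\pm k\rangle$. The last two retain the norms $3$ and $5$, and are bad.
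* The steps from 16c are 32a, 32b and $\langle i,4j,2j+2k\rangle$. The last retains $i$ and the norm $5$, and is bad.
* In 32a we have $\operatorname{nrd}(1+2ai+2bj+2ck)\equiv1+4(a+b+c)\pmod8$. So 64 is the only good step.
* Every step from 32b retains $1+2i$, of norm $5$. The order 64 has no unit or norm left to lose.

This proves the claim.

### Isomorphism and cancellation

*Proof of Theorem 5.1.* By Theorem 1.2, every Hermite order is reached by good steps from a maximal order. The numbers of names for $D=13,7,5,3,2$ are $1,2,4,12,21$, with sum $40$.

Different names give orders that are not even locally isomorphic. For equal discriminants, the residue rings separate the orders named 8, 12 and 18. The form $\operatorname{nrd}/3$ on the radical separates those named 27 and 54. For the rest, use the odd norms of elements of trace zero, modulo $8$. They form the sets
$$\{3\},\quad\varnothing,\quad\{1,5\},\quad\varnothing,\quad\{5\}$$
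for 16a, 16b, 16c, 32a and 32b. For the bad step from 16c the set is $\{1\}$.

Call an order *solitary* if every order in its genus is isomorphic to it. A Hermite order reached by steps $E$ and $I$ alone has trivial $C(O)$. It thus has class number one and is solitary. Its genus is determined by the steps taken.

If $O'$ is solitary and $O$ is a step from $O'$, then every order in the genus of $O$ is isomorphic to a step from $O'$. The step $Z_p$ is unique, so it preserves solitariness. For the steps $H_p$, cases (1)–(5), the norm groups and the invariants above show that any step locally isomorphic to a good one is isomorphic to it, except possibly for 27a.

Different routes to the same name give the same genus. Hence each of the $39$ names other than 27a denotes one solitary order, which has cancellation by Lemma 2.2(b).

Finally, 27a is a single step from the solitary order 9, so it is also one isomorphism class. Conjugation by $1+i\in M_3^\times$ carries the line $\varpi$ to the line $i\varpi$. So 27a lies in the genus of the bad step in (2), and it does not have cancellation. ∎
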